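\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cCP}{\mathcal{CP}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
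\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Exponents of operator-valued convolution powers]
{The range of exponents for operator-valued free convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54.}

\begin{abstract}
Let $\mu$ be a distribution with values in a unital $C^*$-algebra $\cB$, and
let $\eta:\cB\to\cB$ be linear. The free convolution power
$\mu^{\boxplus\eta}$ is known to be positive when $\eta-\id$ is completely
positive. We show that these maps and the zero map are the only exponents
which work for every distribution of a single variable.

For $\cB=M_d(\bC)$, $d\geq2$, we then classify the sets of exponents of
individual centered distributions with variance $\id$. They are exactly the
sets $\{0\}\cup U$, where $U$ is a closed set of completely positive maps
which contains $\id$ and is stable under adding completely positive maps.
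Each such set comes from a bounded variable. In particular, the set of
non-zero exponents need not be convex or have a least element.

We also classify, with no assumption on the variance, the sets of linear maps
$\alpha$ for which the matrix-valued free Brownian motion
$\nu\boxplus\gamma_\alpha$ is positive.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convolution powers and their exponents}

For a compactly supported probability measure $\mu$ on $\mathbb R$, the
convolution power $\mu^{\boxplus t}$ is the measure with $R$-transform
$tR_\mu$, if there is one. Two facts describe when it exists. The first is
that it exists for every $\mu$ when $t\geq1$ \cite{NS1996}, and that no
$t\in(0,1)$ has this property. The second is that for a fixed $\mu$, not a
point mass, the real numbers $t$ which work form a set
\begin{equation}\label{eq:scalar}
\{0\}\cup[t_\mu,\infty),\qquad 0\leq t_\mu\leq1 .
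\end{equation}
The threshold $t_\mu$ is determined by the divisibility indicator of
Belinschi and Nica \cite{BN2008}.

Now let $\cB$ be a unital $C^*$-algebra, let $\Sigma(\cB)$ be the set of
positive $\cB$-valued distributions of one selfadjoint variable, and let
$\Sigma^0(\cB)$ consist of the bounded ones. Anshelevich, Belinschi,
F\'evrier and Nica \cite{ABFN} defined $\mu^{\boxplus\eta}$, for a linear map
$\eta:\cB\to\cB$, by $R_{\mu^{\boxplus\eta}}=\eta\circ R_\mu$. We put
\[
\cE(\mu):=\{\eta:\cB\to\cB\text{ linear}\mid
\mu^{\boxplus\eta}\in\Sigma(\cB)\}
\]
and call its elements the \emph{exponents} of $\mu$. Writing $\cCP(\cB)$ for
the cone of completely positive maps on $\cB$, the main theorem of
\cite{ABFN} is the inclusion
\begin{equation}\label{eq:ABFN}
\cE(\mu)\supseteq\id+\cCP(\cB),\qquad\mu\in\Sigma(\cB).
\end{equation}
Shlyakhtenko \cite{Sh2013} and Charlesworth and Jekel \cite{CJ2025} gave
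operator models for the powers in this range. Shlyakhtenko also proved a
converse, in which $\eta$ is assumed to be completely positive and is tested
on joint distributions of $s$-tuples, for all $s$.

Theorem \ref{thm:universal} below gives the exact range in the original
setting of one variable, for every $\cB$ and with no assumption on $\eta$:
\begin{equation}\label{eq:universal}
\bigcap_{\mu\in\Sigma^0(\cB)}\cE(\mu)=\{0\}\cup\bigl(\id+\cCP(\cB)\bigr).
\end{equation}
The proof is short. It uses fourth moments of powers of Bernoulli
distributions (such powers were computed by Anshelevich and Williams
\cite{AW2018}), with a suitable choice of variances.

\subsection{The exponents of one distribution}

Most of the paper concerns the analogue of \eqref{eq:scalar}. Call $\mu$
\emph{standard} if it is centered and has variance $\id$. One might expect
that a standard $\mu$ has a threshold $\eta_\mu$, such that its non-zero
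exponents are the non-zero elements of $\eta_\mu+\cCP(\cB)$. This is false,
and for matrix algebras we can say exactly what is true.
Theorem \ref{thm:main}, our main result, states that for $\cB=M_d(\bC)$ with
$d\geq2$ the following are equivalent for a set $E$ of linear maps on $\cB$:

(i) $E=\cE(\mu)$ for a standard $\mu\in\Sigma(\cB)$;

(ii) $E=\cE(\mu)$ for a standard $\mu\in\Sigma^0(\cB)$;

(iii) $E=\{0\}\cup U$, where $U$ is closed and
\[
\id\in U\subseteq\cCP(\cB),\qquad U+\cCP(\cB)\subseteq U .
\]

The smallest choice of $U$ is the cone in \eqref{eq:ABFN}, and the largest
corresponds to infinitely divisible distributions. The theorem says that
every closed, upward closed set between these two occurs. For instance,
\emph{any} closed set of unital completely positive maps which contains $\id$
is the set of unital exponents of some bounded distribution. We know of no
earlier classification of this kind for $\cB\neq\bC$. We do not classify the
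sets $\cE(\mu)$ for other variances or other algebras;
Example \ref{ex:variance} shows that some hypothesis on the variance is
needed in (i).

\subsection{Relations to free Brownian motion, and to kernels on words}

Let $\gamma_\alpha$ be the semicircular distribution whose variance is a
linear, not necessarily positive, map $\alpha$. The evolution equation of
\cite{ABFN} reduces the study of $\cE(\mu)$ to that of the sets
\[
\cD(\nu):=\{\alpha:\cB\to\cB\text{ linear}\mid
\nu\boxplus\gamma_\alpha\in\Sigma(\cB)\}.
\]
These record how far, and in which directions, the free Brownian motion
started at $\nu$ can be run backwards. Theorem \ref{thm:brownian} classifies
them for all $\nu\in\Sigma(M_d(\bC))$.

Passing to matrix entries, we have to find free cumulants $\kappa$ for an
$N$-tuple which, after a Hermitian matrix $C$ is added to the covariance,
define a positive functional precisely when $C$ lies in a prescribed set $U$.
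We exclude one matrix $C_0\notin U$ at a time. Positivity is expressed by a
kernel on words. We first find a quadratic inequality for the backward shifts
on words which holds for $C\in U$ and fails for $C=C_0$. We then build finite
matrices whose moments, added to $\kappa$ with a small coefficient, destroy
positivity at $C_0$ and preserve it on $U$. The matrices have uniformly
bounded norms, and this keeps the limit distribution bounded.

Three of the tools come from elsewhere. The kernel is the Gram matrix of
Anshelevich's free Appell polynomials \cite{A2004}. The inequalities are
hereditary in the sense of Agler \cite{Ag1982}. The continuation principle for
positive kernels in Lemma \ref{lem:calabi} goes back to Calabi \cite{C1953}.
We prove what we need about each of them.

\subsection{Organization of the paper}

Section 2 fixes notation and quotes results from \cite{ABFN}. Section 3
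proves \eqref{eq:universal} and relates $\cE$ to $\cD$. Section 4 introduces
the kernels, Section 5 produces the separating inequality, and Section 6 turns
it into a perturbation of the cumulants. The classification theorems are
proved in Section 7, and Section 8 gives examples.

\section{Preliminaries}

\subsection{$\cB$-valued distributions}

We follow the notation of \cite{ABFN}, and theorem numbers refer to the July
2011 version of that paper. The set of unital $\cB$-bimodule maps
$\mu:\cB\langle\cX\rangle\to\cB$ is $\Sigma_{alg}(\cB)$. Such a map is in
$\Sigma(\cB)$ if $\mu[P^*P]\geq0$ for all $P$, and it is then completely
positive \cite[Proposition 3.5.4]{S1998}. It is in $\Sigma^0(\cB)$ if in
addition, for some $c>0$,
\begin{equation}\label{eq:bounded}
\|\mu[b_0\cX b_1\cdots\cX b_n]\|\leq c^{n+1}\|b_0\|\cdots\|b_n\|
\qquad(n\geq0,\ b_i\in\cB).
\end{equation}
The free and Boolean cumulants of $\mu$ are multilinear maps
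$R_\mu^{[n]},B_\mu^{[n]}:\cB^{n-1}\to\cB$. Free convolution adds free
cumulants. The powers $\mu^{\boxplus\eta}$ and $\mu^{\uplus\eta}$ in
$\Sigma_{alg}(\cB)$ are obtained by composing the free, respectively Boolean,
cumulants with $\eta$. The only non-zero free cumulant of $\gamma_\alpha$ is
$R^{[2]}=\alpha$. We call $\mu$ \emph{standard} if $\mu[\cX]=0$ and
$\mu[\cX b\cX]=b$ for all $b\in\cB$.

For a linear map $\beta:\cB\langle\cX\rangle\to\cB$, let
$\Phi[\beta]\in\Sigma_{alg}(\cB)$ be the centered distribution with
\[
B^{[n]}_{\Phi[\beta]}(b_1,\dots,b_{n-1})=\beta[b_1\cX\cdots\cX b_{n-1}],
\qquad n\geq2 .
\]
Every centered distribution is $\Phi[\beta]$ for a unique $\beta$. Besides
\eqref{eq:ABFN}, which is \cite[Theorem 7.9]{ABFN}, we use the following.

\begin{theorem}[{\cite[Corollary 7.11, Proposition 6.6, Theorem 6.9]{ABFN}}]
\label{thm:quoted}
$1^o$ One has $\Phi[\beta]\in\Sigma(\cB)$ if and only if $\beta$ is completely
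positive. If $\beta$ also satisfies \eqref{eq:bounded}, then
$\Phi[\beta]\in\Sigma^0(\cB)$.

$2^o$ There are transformations $\bB_\alpha$ of $\Sigma_{alg}(\cB)$, indexed by
the linear maps $\alpha$ on $\cB$, such that for all
$\mu,\nu\in\Sigma_{alg}(\cB)$,
\[
\bB_\alpha(\mu)^{\uplus(\id+\alpha)}=\mu^{\boxplus(\id+\alpha)},\qquad
\bB_\alpha(\Phi[\nu])=\Phi[\nu\boxplus\gamma_\alpha].
\]
\end{theorem}

Taking $\alpha=\eta-\id$ in $2^o$ gives
\begin{equation}\label{eq:power}
\Phi[\nu]^{\boxplus\eta}
=\Phi\bigl[\eta\circ(\nu\boxplus\gamma_{\eta-\id})\bigr].
\end{equation}

\subsection{Distributions of tuples}

Let $\cF=\bC\langle x_1,\dots,x_N\rangle$ with $x_i^*=x_i$. Words in the $x_i$
are denoted by $u,v,w$, and the empty word $\emptyset$ is the unit $1$. The
span $\cF_1$ of the letters has the inner product for which the $x_i$ are
orthonormal. Inner products and sesquilinear forms are conjugate-linear in the
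first variable. For $y\in\cF_1$, let $|y|_\infty$ be the largest modulus of a
coefficient of $y$.

Let $\kappa$ be a linear functional on $\cF$ which is Hermitian, that is,
$\kappa(P^*)=\overline{\kappa(P)}$. The unital functional $\varphi_\kappa$ with
free cumulants $\kappa$ is given by \cite{NS2006}
\begin{equation}\label{eq:mc}
\varphi_\kappa(w)=\sum_{\pi\in NC(|w|)}\ \prod_{V\in\pi}\kappa(w|_V).
\end{equation}
We call $\kappa$ \emph{admissible} if $\varphi_\kappa(P^*P)\geq0$ for all $P$.
A Hermitian $N\times N$ matrix $C$ is identified with the functional which
sends $x_ix_j$ to $C_{ij}$ and all other words to $0$. The identity matrix is
$I$. For $r>0$ put
\[
\|\kappa\|_r:=\sum_{n\geq2}(n-1)\,r^n
\sup\bigl\{|\kappa(y_1\cdots y_n)|\ \big|\ y_l\in\cF_1,\ |y_l|_\infty\leq1\bigr\}.
\]
Since $|NC(n)|\leq4^n$, the moments $\varphi_\kappa(w)$ grow at most
exponentially in $|w|$ if $\|\kappa\|_r<\infty$ for some $r$.

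A set $U$ of Hermitian matrices is an \emph{upper set} if $C\in U$ and
$C'\geq C$ imply $C'\in U$. It is \emph{bounded below} if some Hermitian matrix
is dominated by all its elements. We use the same terms for Hermitian (that
is, $*$-preserving) maps on $\cB$, ordered by the cone $\cCP(\cB)$.

\subsection{Matrix-valued distributions}\label{ss:matrix}

Let $\cB=M_d(\bC)$, with matrix units $e_{ij}$. The elements
$X_{ij}=\sum_ke_{ki}\cX e_{jk}$ commute with $\cB$, satisfy $X_{ij}^*=X_{ji}$,
and freely generate a copy of $\cF$ with $N=d^2$. One has
$\cB\langle\cX\rangle=\cB\otimes\cF$ and $\cX=\sum e_{ij}\otimes X_{ij}$. The
elements of $\Sigma_{alg}(\cB)$ are the maps $\nu=\id\otimes\varphi$, with
$\varphi$ a unital functional on $\cF$. Such a $\nu$ is positive if and only if
$\varphi$ is, and it satisfies \eqref{eq:bounded} if the moments of $\varphi$
grow at most exponentially. Comparing the moment-cumulant formulas (see
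\cite{NSS2002}), the free cumulants $\kappa$ of $\varphi$ satisfy
\[
\bigl(R_\nu^{[n]}(e_{j_1i_2},\dots,e_{j_{n-1}i_n})\bigr)_{i_1j_n}
=\kappa(X_{i_1j_1}\cdots X_{i_nj_n}).
\]
Thus passing from $\nu$ to $\nu\boxplus\gamma_\alpha$ adds to $\kappa$ the
functional $C_\alpha$, supported in degree two, with
$C_\alpha(X_{ai}^*X_{bj})=\alpha(e_{ab})_{ij}$. This is the Choi matrix of
$\alpha$. Hence $\alpha\mapsto C_\alpha$ is an order isomorphism from the
Hermitian maps on $\cB$ onto the Hermitian $N\times N$ matrices.

\section{Exponents common to all distributions}

\begin{remark}\label{rem:gns}
Let $\omega$ be a positive functional on $\cB$, with GNS representation
$\pi_\omega$, and suppose that $h\in\cB$ satisfies $\omega(c^*hc)\geq0$ for all
$c\in\cB$. Then $\pi_\omega(h)\geq0$. A state $\phi$ which is dominated by a
multiple of $\omega$ factors through $\pi_\omega$, so $\phi(h)\geq0$. If $\cB$
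is simple and $\omega\neq0$, then $\pi_\omega$ is faithful, so $h\geq0$.
\end{remark}

For $\sigma\in\cCP(\cB)$, the Bernoulli distribution $\Ber_\sigma$ is
$\Phi[\beta]$ with $\beta[P]=\sigma(P(0))$. It lies in $\Sigma^0(\cB)$ by
Theorem \ref{thm:quoted}.

\begin{theorem}\label{thm:universal}
Let $\cB$ be a unital $C^*$-algebra and let $\eta:\cB\to\cB$ be linear. The
following are equivalent.

$1^o$ $\mu^{\boxplus\eta}\in\Sigma(\cB)$ for every $\mu\in\Sigma(\cB)$.

$2^o$ $\Ber_\sigma^{\boxplus\eta}[P^*P]\geq0$ for every $\sigma\in\cCP(\cB)$
and every $P$ of degree at most $2$.

$3^o$ Either $\eta=0$, or $\eta-\id$ is completely positive.

\noindent
If $\cB$ is simple, it suffices to take $\sigma=\id$ in $2^o$.
\end{theorem}

\begin{proof}
The power with exponent $0$ is the distribution of the zero variable. So
$3^o\Rightarrow1^o$ follows from \eqref{eq:ABFN}, and $1^o\Rightarrow2^o$ is
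clear. Assume $2^o$, with $\eta\neq0$.

The odd free cumulants of $\Ber_\sigma$ vanish, $R^{[2]}=\sigma$, and
$R^{[4]}(b_1,b_2,b_3)=-\sigma(b_1\sigma(b_2)b_3)$. With
$\mu'=\Ber_\sigma^{\boxplus\eta}$ and $\tau=\eta\circ\sigma$, we get
$\mu'[\cX b\cX]=\tau(b)$ and
\[
\mu'[\cX b_1\cX b_2\cX b_3\cX]
=\tau(b_1)b_2\tau(b_3)+\tau\bigl(b_1(\tau-\sigma)(b_2)b_3\bigr).
\]
Testing on $P=\sum_ia_i\cX c_i$ shows that $\tau$ is completely positive. The
case $\sigma=\id$ gives $\eta\in\cCP(\cB)$, so there is a state $\psi$ with
$\psi(\eta(1))>0$. Testing on $P=\sum_ia_i(\cX c_i\cX-\tau(c_i))$ gives
\begin{equation}\label{eq:four}
\tau(h_\sigma)=\mu'[P^*P]\geq0,\qquad
h_\sigma:=\sum_{i,j}c_i^*\,(\eta-\id)\bigl(\sigma(a_i^*a_j)\bigr)\,c_j .
\end{equation}
Replacing each $c_i$ by $c_ic$, we see that Remark \ref{rem:gns} applies to
$h_\sigma$ and $\omega=\psi\circ\tau$.

Let $\phi$ be any state, and take $\sigma=\id+\varepsilon\phi(\cdot)1$ with
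$\varepsilon>0$. Then $\omega\geq\varepsilon\psi(\eta(1))\phi$, so
$\phi(h_\sigma)\geq0$. Letting $\varepsilon\to0$ gives $\phi(h_{\id})\geq0$.
Hence $h_{\id}\geq0$ for all choices of the $a_i$ and $c_i$, which says that
$\eta-\id$ is completely positive. If $\cB$ is simple, Remark \ref{rem:gns}
with $\sigma=\id$ gives $h_{\id}\geq0$ directly.
\end{proof}

\begin{proposition}\label{prop:reduction}
The standard elements of $\Sigma(\cB)$ are the distributions $\Phi[\nu]$ with
$\nu\in\Sigma(\cB)$. If $\cB$ is simple, then
\[
\cE(\Phi[\nu])=\{0\}\cup\{\eta\in\cCP(\cB)\mid\eta-\id\in\cD(\nu)\}.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:quoted}, the standard elements of $\Sigma(\cB)$ are the
$\Phi[\beta]$ with $\beta$ completely positive and $\beta|_\cB=\id$. Such a
$\beta$ is a bimodule map. Indeed, $b\otimes1-1\otimes b$ is a null vector for
the $\cB$-valued semi-inner product
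$\ip{P\otimes c}{P'\otimes c'}=c^*\beta[P^*P']c'$. The Cauchy--Schwarz
inequality gives $\beta[Pb]=\beta[P]b$, and taking adjoints gives
$\beta[bP]=b\beta[P]$.

Let $\eta\neq0$ and $\nu'=\nu\boxplus\gamma_{\eta-\id}$. By \eqref{eq:power},
$\eta$ is an exponent of $\Phi[\nu]$ if and only if $\eta\circ\nu'$ is
completely positive. This holds if $\eta\in\cCP(\cB)$ and
$\nu'\in\Sigma(\cB)$. Conversely, suppose it holds. Restriction to $\cB$ gives
$\eta\in\cCP(\cB)$. For $h=\nu'[P^*P]$ we have
$\eta(c^*hc)=\eta(\nu'[(Pc)^*Pc])\geq0$ for all $c$. Choose a state $\psi$
with $\psi\circ\eta\neq0$; then Remark \ref{rem:gns} gives $h\geq0$.
\end{proof}

\section{Free cumulants and kernels on words}

From here until Theorem \ref{thm:tuple} we work in $\cF$, with $N\geq2$.

\begin{definition}
$1^o$ A \emph{kernel} is a sesquilinear form $A$ on $\cF$. We write
$A[P]=A(P,P)$, and $A\geq0$ if $A[P]\geq0$ for all $P$. The kernel is
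\emph{proper} if $A(1,\cdot)=A(\cdot,1)=0$.

$2^o$ Let $\Delta:\cF\to\cF\otimes\cF$ be given by
$\Delta w=\sum_{w=uv}u\otimes v$. The product of two kernels is
\[
(AB)(P,P'):=(A\otimes B)(\Delta P,\Delta P').
\]
It is associative, with unit $\one(P,P')=\overline{P(0)}P'(0)$.

$3^o$ For a Hermitian functional $\kappa$, let $A_\kappa$ be the proper kernel
with $A_\kappa(u,v)=\kappa(u^*v)$ for non-empty words $u,v$. Put
\[
K_\kappa:=(\one-A_\kappa)^{-1}=\sum_{n\geq0}A_\kappa^n .
\]
For a Hermitian matrix $C$ we write $C$ in place of $A_C$.
\end{definition}

A product of positive kernels is positive, being the pullback of a tensor
product of positive forms. Proper kernels form an ideal, and for proper $A$
the series $\sum A^n$ is a finite sum on each pair of polynomials. Since
$K_\kappa-\one$ is proper, $K_\kappa\geq0$ implies $K_\kappa\geq\one$.

\begin{notation}
The \emph{backward shift} $L_u$ sends $uv$ to $v$, and kills the words which do
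not begin with $u$. We write $L_i=L_{x_i}$, and note that $L_{uv}=L_vL_u$. For
a linear functional $\ell$ on $\cF$, put $\ell(L)=\sum_u\ell(u)L_u$, and let
$|\ell|^2$ be the kernel $\overline{\ell(P)}\ell(P')$. From
$\Delta P=\sum_uu\otimes L_uP$ we get
\begin{equation}\label{eq:hereditary}
(QK)[P]=\sum_{u,v}Q(u,v)K(L_uP,L_vP),\qquad
(|\ell|^2K)[P]=K[\ell(L)P].
\end{equation}
In particular $(IK)[P]=\sum_iK[L_iP]$.
\end{notation}

The next lemma is a form of the formula for inner products of free Appell
polynomials \cite{A2004}.

\begin{lemma}\label{lem:gram}
A Hermitian functional $\kappa$ is admissible if and only if $K_\kappa\geq0$.
\end{lemma}

\begin{proof}
Define a linear map $W:\cF\to\cF$ by
\[
Wv=\sum_{v=w_0x_{i_1}w_1\cdots x_{i_k}w_k}
\varphi_\kappa(w_0)\cdots\varphi_\kappa(w_k)\,x_{i_1}\cdots x_{i_k},
\]
where the sum runs over all subsets of the positions of $v$. As $Wv-v$ has
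degree less than $|v|$, the map $W$ is bijective. It therefore suffices to
show that $\varphi_\kappa(u^*v)=K_\kappa(Wu,Wv)$.

Expand $\varphi_\kappa(u^*v)$ by \eqref{eq:mc}, and consider the blocks which
meet both $u^*$ and $v$. Their positions select subwords $u'$ of $u$ and $v'$
of $v$. Every other block lies in one gap between selected positions of $u$ or
of $v$ (initial and final gaps included), and each gap carries an arbitrary
non-crossing partition. Summing over these gives the coefficients in $Wv$ and
the conjugates of those in $Wu$. The blocks which meet both halves are nested.
Listed from the innermost one, they amount to factorizations
$u'=u_1\cdots u_n$ and $v'=v_1\cdots v_n$ into non-empty words, with weight
$\prod_l\kappa(u_l^*v_l)$. These weights add up to $K_\kappa(u',v')$.
\end{proof}

\begin{definition}
For a kernel $A$ put $A^\sharp(P,P')=\sum_iA(x_iP,x_iP')$. A Hermitian
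functional $\kappa$ is \emph{tame} if $K_\kappa\geq0$ and
$K_\kappa^\sharp\leq cK_\kappa$ for some constant $c$.
\end{definition}

Thus tameness adds the requirement that left multiplication by a letter be
bounded for $K_\kappa$. The zero functional is tame. Since
$\Delta(x_iP)=1\otimes x_iP+(x_i\otimes1)\Delta P$, we have
$(AK)^\sharp=A^\sharp K$ for proper $A$. It follows that
\begin{equation}\label{eq:sharp}
K_\kappa^\sharp=A_\kappa^\sharp K_\kappa .
\end{equation}

\begin{lemma}\label{lem:monotone}
Let $\kappa,\lambda$ be Hermitian functionals, and put $K=K_\kappa$. Suppose
that $K\geq0$ and $A_\lambda K\geq0$.

$1^o$ One has $K_{\kappa+\lambda}\geq KA_\lambda K_{\kappa+\lambda}\geq0$.

$2^o$ If $\kappa$ is tame and $A_\lambda^\sharp K\leq c(K+A_\lambda K)$ for
some $c$, then $\kappa+\lambda$ is tame.

\noindent
In particular, adding a positive semidefinite matrix preserves both
admissibility and tameness.
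\end{lemma}

\begin{proof}
Put $G=(\one-A_\lambda K)^{-1}=\sum_n(A_\lambda K)^n\geq0$. From
$\one-A_\kappa-A_\lambda=(\one-A_\lambda K)(\one-A_\kappa)$ we get
$K_{\kappa+\lambda}=KG=K+K(A_\lambda K)G$, which gives $1^o$. Under the
hypotheses of $2^o$, Equation \eqref{eq:sharp} gives
\[
K_{\kappa+\lambda}^\sharp=(K^\sharp+A_\lambda^\sharp K)G
\leq c'(KG+A_\lambda KG).
\]
Moreover $A_\lambda KG=G-\one\leq G\leq KG$, because $K\geq\one$. This proves
$2^o$. For a matrix $D\geq0$ we have $DK\geq0$ and $D^\sharp=\Tr(D)\one$, so
both parts apply to $\lambda=D$.
\end{proof}

\section{A separating inequality for backward shifts}

We say that $\kappa$ has \emph{finite type} if there are Hermitian matrices
$\rho,T_1,\dots,T_N$, of a common size, such that
$\kappa(w)=\Tr(\rho\,w(T))$ whenever $|w|\geq3$. Taking direct sums shows that
real linear combinations of such functionals have finite type.

\begin{notation}\label{not:setting}
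In this section and the next we fix a Hermitian functional $\kappa$ of finite
type, a number $\delta>0$, and Hermitian matrices $C_0,C_1,\dots,C_m$. We
assume that $\kappa+C_0$ is admissible and that, for $1\leq j\leq m$,
\[
\kappa+C_j-\delta I\text{ is tame},\qquad C_j-\delta I\not\leq C_0 .
\]
Put $K_j=K_{\kappa+C_j}$ for $j\geq0$, and $K_j'=K_{\kappa+C_j-\delta I}$ for
$j\geq1$. By Lemma \ref{lem:monotone}, for $j\geq1$ the functional
$\kappa+C_j$ is tame and
\begin{equation}\label{eq:lower}
K_j\geq\delta K_j'IK_j\geq\delta IK_j .
\end{equation}
In particular the $L_i$ are bounded for $K_j$, $j\geq1$.
\end{notation}

\begin{lemma}\label{lem:calabi}
Let $F(z,z')$ be holomorphic in $(z,\overline{z'})$ on a neighbourhood of
$\{(z,z)\mid z\in[0,z_1]\}$, where $[0,z_1]$ is a segment in $\bC$. If the
matrix of Taylor coefficients of $F$ at $(0,0)$ is positive semidefinite, then
$F(z_1,z_1)\geq0$.
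\end{lemma}

\begin{proof}
Suppose that $F$ is holomorphic in $(z,\overline{z'})$ on $O\times O$, where
$O$ is a disc, and that its Taylor matrix at the center is positive
semidefinite. Then $F$ is a positive semidefinite kernel on $O$. So its Taylor
matrix at $(z,z)$ is positive semidefinite for every $z\in O$. Apply this along
a finite chain of small discs centered on the segment, each containing the
center of the next.
\end{proof}

\begin{lemma}\label{lem:growth}
Fix $j\geq1$. Let $x,x'\in\cF_1$ be orthonormal, with
$(C_j-\delta I)[x]>C_0[x]$. For every $c>0$ there is a polynomial $p$ in one
variable such that
\[
K_j'[p(x)]>c\,K_0[p(x)x'] .
\]
\end{lemma}

\begin{proof}
Let $Y_z=\sum_{n\geq0}z^nx^n$, and consider the formal series
\[
k'=K_j'(Y_{z'},Y_z),\qquad k=K_0(Y_{z'},Y_z),\qquad h=K_0(Y_{z'}x',Y_zx').
\]
We have $\Delta Y_z=Y_z\otimes Y_z$ and
$\Delta(Y_zx')=Y_z\otimes Y_zx'+Y_zx'\otimes1$. Together with
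$K_0=\one+K_0A_{\kappa+C_0}$, this gives
\[
\frac1{k'}=1-a,\qquad\frac1k=\frac1{k'}+\gamma z\overline{z'},\qquad h=ka',
\]
where $\gamma=(C_j-\delta I-C_0)[x]>0$ and
\[
a=A_{\kappa+C_j-\delta I}(Y_{z'},Y_z),\qquad
a'=A_{\kappa+C_0}(Y_{z'}x',Y_zx').
\]
Because $\kappa$ has finite type, both $a$ and $a'$ are polynomials in
$(z,\overline{z'})$ divided by $q(z)\overline{q(z')}$, where
$q(z)=\det(1-z\,x(T))$.

Choose a ray from $0$ which contains no zero of $q$. Let $S$ be the largest
initial segment of the ray on which the real function $1-a(z,z)$ is positive.
The functions $k',k,h$ are regular at $(z,z)$ for $z\in S$. Since
$K_0\geq\one$, Lemma \ref{lem:calabi} gives $k(z,z)\geq1$ on $S$. Hence
$\gamma|z|^2\leq1$ on $S$, so $S$ has a finite endpoint $z_1\neq0$, at which
$1-a$ vanishes. As $z\to z_1$ in $S$ we have $k'(z,z)\to\infty$, while
$k(z,z)\leq1/(\gamma|z|^2)$ and $h(z,z)$ stay bounded.

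If the lemma failed for some $c$, then $ch-k'$ would have a positive
semidefinite Taylor matrix at $(0,0)$. Lemma \ref{lem:calabi} would give
$k'(z,z)\leq c\,h(z,z)$ on $S$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:separation}
There are a Hermitian kernel $Q$ supported on finitely many pairs of words, a
number $\theta>0$ and a polynomial $P_0$ such that
\[
QK_j\geq\theta K_j\quad(1\leq j\leq m),\qquad(QK_0)[P_0]<0 .
\]
\end{proposition}

\begin{proof}
Fix $j\geq1$, and write $\|\cdot\|$ for the seminorm of $K_j$. Choose $x,x'$ as
in Lemma \ref{lem:growth}; this is possible because
$C_j-\delta I\not\leq C_0$ and $N\geq2$. The lemma gives a polynomial $p$ such
that, with $P_j:=p(x)x'$,
\begin{equation}\label{eq:small}
K_j'[p(x)]=1,\qquad K_0[P_j]<\frac{\delta}{3m}.
\end{equation}
Let $\ell=K_j'(p(x),\cdot)$, so that $|\ell|^2\leq K_j'$ and $\ell(p(x))=1$.
Let $f$ be the functional which equals $\ip{x'}{\cdot}$ on $\cF_1$ and vanishes
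in the other degrees, so that $|f|^2\leq I$. By \eqref{eq:hereditary} and
\eqref{eq:lower}, the operator $f(L)\ell(L)$ has norm at most $\delta^{-1/2}$.
For a word $w$, put $\ell_w(P)=\ell(wP)$. By tameness, $|\ell_w|^2$ is
dominated by a multiple of $K_j'$. So $f(L)\ell_w(L)$ is also bounded.

Let $n_j=\deg P_j$ and $F_j=f(L)\sum_{|u|\leq n_j}\ell(u)L_u$. Then
\[
F_j=f(L)\ell(L)-\sum_{|w|=n_j+1}f(L)\ell_w(L)L_w ,
\]
so there is a constant $c_j$ such that
\begin{equation}\label{eq:Fj}
\|F_jP\|\leq\delta^{-1/2}\|P\|
+\Bigl(c_j\sum_{|w|=n_j+1}\|L_wP\|^2\Bigr)^{1/2},\qquad P\in\cF .
\end{equation}
Since $f(x)=0$ and $f(x')=1$, we also have $F_jP_j=\ell(p(x))=1$.

Now choose distinct words $g_0,\dots,g_m$ of equal length, and write
$P^{(j)}=L_{g_j}P$. By \eqref{eq:hereditary} there is a finitely supported
Hermitian kernel $Q_0$ such that, for every kernel $K$,
\begin{multline*}
(Q_0K)[P]=-K[P^{(0)}]+3\sum_{j=1}^m\Bigl(K[P^{(0)}-F_jP^{(j)}]\\
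+\delta^{-1}K[P^{(j)}]+c_j\sum_{|w|=n_j+1}K[L_wP^{(j)}]\Bigr).
\end{multline*}
Take $K=K_j$ with $j\geq1$. By \eqref{eq:Fj} and the triangle inequality,
three times the $j$-th summand is at least $K[P^{(0)}]$. The other summands are
non-negative, so $Q_0K_j\geq0$. On the other hand, for
$P_0=g_0+\sum_{j\geq1}g_jP_j$ we get from \eqref{eq:small} that
\[
(Q_0K_0)[P_0]=-1+3\delta^{-1}\sum_{j=1}^mK_0[P_j]<0 .
\]
The kernel $Q=Q_0+\theta\one$ has the required properties for small
$\theta>0$.
\end{proof}

\section{A matrix model for the separating inequality}

We keep Notation \ref{not:setting}, and take $Q,\theta,P_0$ from
Proposition \ref{prop:separation}. This section is devoted to the proof of the
following statement.

\begin{proposition}\label{prop:step}
Let $0<r'<r$. Suppose that $\|\kappa\|_r\leq1/4$, and that $r^2C_0[y]\leq1/4$
for some $y\in\cF_1$ with $|y|_\infty=1$. Then there is a Hermitian functional
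$\lambda$ of finite type, vanishing in degrees $0$ and $1$, such that
$\|\lambda\|_{r'}<\infty$ and

$1^o$ $\kappa+\varepsilon\lambda+C_j$ is tame for all $\varepsilon>0$ and
$1\leq j\leq m$;

$2^o$ there are arbitrarily small $\varepsilon>0$ for which
$\kappa+\varepsilon\lambda+C_0$ is not admissible.
\end{proposition}

\begin{notation}\label{not:weights}
After relabelling the letters and multiplying $y$ by a phase, we may assume
that $y=x_1+\sum_{i\geq2}y_ix_i$. Choose $J,s_1,s_2$ with
\begin{equation}\label{eq:radii}
r'<s_2<1/J<s_1<r,\qquad s_1s_2J^2>1 .
\end{equation}
Consider words in the basis $y,x_2,\dots,x_N$ of $\cF_1$; the map $\Delta$ has
the same form on these words. Give $y$ the weight $s$, give the other basis
elements a weight $s_0>0$, and let $\varpi(u)$ be the product of the weights of
the letters of $u$. The norm
\[
\wn{A}_s:=\sum_{u,v}|A(u,v)|\,\varpi(u)\varpi(v),
\]
with the sum taken over these words, is submultiplicative. It satisfies
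$\wn{A_\lambda}_s\leq\|\lambda\|_{s+(N-1)s_0}$ for every Hermitian $\lambda$.
For a fixed polynomial $P$ there is a constant $c$, independent of $A$ and
$k$, such that
\begin{equation}\label{eq:coefficient}
|A[y^kP]|\leq c\,\wn{A}_s\,s^{-2k}.
\end{equation}

Admissibility of $\kappa+C_0$ gives $C_0[y]\geq-\kappa(y^*y)$, and so
$r^2|C_0[y]|\leq1/4$. We can therefore fix $s_0$ so small that
\[
\wn{C_0}_{s_1}<\tfrac12,\qquad s_1+(N-1)s_0<r,\qquad
s_3:=s_2+(N-1)s_0<1/J .
\]
Then $\wn{A_{\kappa+C_0}}_{s_1}<3/4$, whence
$\wn{K_0}_{s_2}\leq\wn{K_0}_{s_1}\leq4$.
\end{notation}

\begin{construction}
Let $Q$ be supported on words of length at most $n$. Consider a Hilbert space
with an orthonormal basis consisting of a vector $e_\star$ and of vectors
$e_u$, one for each word $u$ in $x_1,\dots,x_N$ with $|u|\leq n$. Below, $u,v$
range over these words and $a$ ranges over all basis indices. Put $f_1=-y_2$,
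$f_2=1$, and $f_i=0$ for $i>2$. For $t>0$ define
\[
S_i=f_i\,e_\star e_\emptyset^*+\sum_{|u|<n}e_ue_{ux_i}^*,\qquad
T_i=J\delta_{i1}\,e_\star e_\star^*+t(S_i+S_i^*).
\]
So the Hermitian matrices $T_i$ describe a tree whose edges have weights of
order $t$, with a loop of weight $J$ at the extra vertex $\star$. The choice of
the $f_i$ ensures that
\begin{equation}\label{eq:row}
e_\star^*\,y(T)=Je_\star^*,\qquad e_\star^*\,T_2=te_\emptyset^* .
\end{equation}
Define a Hermitian functional of finite type by
\[
\lambda_0(w)=\sum_{u,v}t^{-|u|-|v|-2}\,Q(u,v)\,\ip{e_u}{w(T)e_v},
\qquad|w|\geq2,
\]
and $\lambda_0(w)=0$ for $|w|\leq1$. For $P\in\cF$ put
\[
\omega_{a,v}(P)=t^{-|v|-1}\sum_{w\neq\emptyset}\ip{e_a}{w(T)e_v}\,L_wP .
\]
By \eqref{eq:hereditary}, every kernel $K$ satisfies
\begin{equation}\label{eq:form}
(A_{\lambda_0}K)[P]=\sum_a\sum_{u,v}Q(u,v)\,
K\bigl(\omega_{a,u}(P),\omega_{a,v}(P)\bigr).
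\end{equation}
\end{construction}

\begin{lemma}\label{lem:positive}
For every sufficiently small $t$ there are $b_t,c_t>0$ such that
$\lambda=\lambda_0+b_tI$ satisfies
\[
A_\lambda K_j\geq0,\qquad A_\lambda^\sharp K_j\leq c_t(K_j+A_\lambda K_j)
\qquad(1\leq j\leq m).
\]
\end{lemma}

\begin{proof}
Fix $j\geq1$. Write $K=K_j$, let $\|\cdot\|$ be its seminorm, and let
$\Gamma^2=(IK)[P]=\sum_i\|L_iP\|^2$. In this proof $c$ denotes constants
independent of $t$ and $P$, and $c_t$ denotes constants independent of $P$.

Fix $a$ and write $\omega_v=\omega_{a,v}(P)$, with $\omega_v=0$ for $|v|>n$.
For $v=ux_k$ we have $T_ie_v=t\delta_{ik}e_u+te_{vx_i}$, the last term being
absent when $|v|=n$. Splitting off the last letter of $w$ in the definition of
$\omega_v$ gives
\[
\omega_v=L_k\omega_u+t^2\sum_iL_i\omega_{vx_i}
+t^{-|v|-1}\sum_i\ip{e_a}{T_ie_v}L_iP .
\]
Put $E=\max_v\|\omega_v-L_v\omega_\emptyset\|$. The $L_i$ are bounded by
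\eqref{eq:lower}, so induction on $|v|$ yields
$E\leq ct^2(\|\omega_\emptyset\|+E)+c_t\Gamma$. For small $t$ it follows that
\begin{equation}\label{eq:E}
E\leq ct^2\|\omega_\emptyset\|+c_t\Gamma .
\end{equation}
Since $QK\geq\theta K$, for small $t$ we obtain
\[
\sum_{u,v}Q(u,v)K(\omega_u,\omega_v)
\geq\theta\|\omega_\emptyset\|^2-cE(\|\omega_\emptyset\|+E)
\geq\tfrac\theta2\|\omega_\emptyset\|^2-c_t\Gamma^2 .
\]
Sum over $a$, use \eqref{eq:form}, and take $b_t$ large enough for all $j$. We
get
\[
(A_\lambda K)[P]\geq\tfrac\theta2\sum_a\|\omega_{a,\emptyset}(P)\|^2+\Gamma^2
\geq c_t^{-1}\sum_{a,v}\|\omega_{a,v}(P)\|^2,
\]
where the second inequality follows from \eqref{eq:E}. This proves the first
assertion.

For the second, note that
\[
\omega_{a,v}(x_iP)=t^{-|v|-1}\ip{e_a}{T_ie_v}P
+\sum_{a'}\ip{e_a}{T_ie_{a'}}\,\omega_{a',v}(P).
\]
Hence $(A_{\lambda_0}^\sharp K)[P]=\sum_i(A_{\lambda_0}K)[x_iP]$ is at most
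$c_t(\|P\|^2+\sum_{a,v}\|\omega_{a,v}(P)\|^2)$. Finally, $I^\sharp K=NK$.
\end{proof}

\begin{lemma}\label{lem:negative}
Let $p=x_2P_0$. For every sufficiently small $t$,
\[
\lim_{k\to\infty}J^{-2k}(K_0A_{\lambda_0}K_0)[y^kp]
\]
exists and is strictly negative.
\end{lemma}

\begin{proof}
Let $\cH$ be the Hilbert space obtained from $(\cF,K_0)$. By
\eqref{eq:coefficient}, $\|y^kP\|=O(s_1^{-k})$ for each fixed $P$. Since
$s_1J>1$, the series $Y=\sum_{k\geq0}J^{-k}y^k$ converges absolutely in $\cH$.
We have $\|Y\|\geq1$, because $K_0\geq\one$.

By \eqref{eq:row}, the subspace $e_\star^\perp$ is invariant for $y(T)$, and
the restriction to it has norm $O(t)$. So for small $t$ we have
$J^{-k}y(T)^k\to\xi e_\star^*$, for a vector $\xi=(\xi_a)$ with $\xi_\star=1$.
From the definition,
\[
t^{|v|+1}\omega_{a,v}(y^kp)
=\sum_{l=0}^{k-1}\ip{e_a}{y(T)^{k-l}e_v}\,y^lp
+\sum_{w\neq\emptyset}\ip{e_a}{y(T)^kw(T)e_v}\,L_wp .
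\]
Divide by $J^k$. The first sum tends to $0$ by dominated convergence, since
$e_\star^*e_v=0$. Therefore
\begin{equation}\label{eq:limit}
J^{-k}\omega_{a,v}(y^kp)\longrightarrow\xi_a\,\omega_v,\qquad
\text{where }\omega_v:=\omega_{\star,v}(p).
\end{equation}

Put $\Xi_{a,v}=(\id\otimes\omega_{a,v})\Delta(y^kp)\in\cH\otimes\cH$. By
\eqref{eq:form},
\[
(K_0A_{\lambda_0}K_0)[y^kp]=\sum_a\sum_{u,v}Q(u,v)\ip{\Xi_{a,u}}{\Xi_{a,v}} .
\]
We have
\[
\Delta(y^kp)=\sum_{l=0}^ky^l\otimes y^{k-l}p
+(y^k\otimes1)(\Delta p-1\otimes p).
\]
The last term contributes $O(s_1^{-k})=o(J^k)$ to $\Xi_{a,v}$. By
\eqref{eq:limit} and dominated convergence,
$J^{-k}\Xi_{a,v}\to\xi_a\,Y\otimes\omega_v$. So the limit in the statement
exists and equals
\begin{equation}\label{eq:value}
\|\xi\|^2\,\|Y\|^2\sum_{u,v}Q(u,v)K_0(\omega_u,\omega_v).
\end{equation}

By \eqref{eq:row} and the definition of $p$,
\[
\omega_v=t^{-|v|}\sum_w\ip{e_\emptyset}{w(T)e_v}\,L_wP_0,
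\]
which is a finite sum. A path from $\emptyset$ to $v$ uses at least $|v|$ edges
of weight $O(t)$, with equality only for the direct path. Thus
$\ip{e_\emptyset}{w(T)e_v}=t^{|v|}\delta_{w,v}+O(t^{|v|+1})$, and
$\omega_v\to L_vP_0$ as $t\to0$. The sum in \eqref{eq:value} therefore tends to
$(QK_0)[P_0]<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
For $y'\in\cF_1$ with $|y'|_\infty\leq1$ we have $\|y'(T)\|\leq J+O(t)$,
uniformly in $y'$. Since $s_3<1/J$, we can fix $t$ so small that
$\|\lambda_0\|_{s_3}<\infty$ and both preceding lemmas apply. Let
$\lambda=\lambda_0+b_tI$. Then $\|\lambda\|_{r'}$ and $\wn{A_\lambda}_{s_2}$ are
finite. Assertion $1^o$ follows from Lemmas \ref{lem:positive} and
\ref{lem:monotone}, the latter applied to $\varepsilon\lambda$.

For $2^o$, the Neumann series gives
\[
K_{\kappa+\varepsilon\lambda+C_0}
=K_0+\varepsilon K_0A_\lambda K_0+O(\varepsilon^2)
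\]
in the norm $\wn{\cdot}_{s_2}$. Evaluate on $y^kp$. By \eqref{eq:coefficient},
both $K_0[y^kp]$ and $(K_0IK_0)[y^kp]$ are $O(s_1^{-2k})$, and this is
$o(J^{2k})$. Lemma \ref{lem:negative} now gives $c,c'>0$ such that, for all
large $k$ and all small $\varepsilon$,
\[
K_{\kappa+\varepsilon\lambda+C_0}[y^kp]
\leq c\,s_1^{-2k}-c'\varepsilon J^{2k}+c\,\varepsilon^2s_2^{-2k}.
\]
Take $\varepsilon=(s_2/s_1)^k$, which tends to $0$. The right-hand side becomes
$s_1^{-2k}\bigl(2c-c'(s_1s_2J^2)^k\bigr)$. By \eqref{eq:radii} this is negative
for large $k$, and Lemma \ref{lem:gram} completes the proof.
\end{proof}

\section{The sets of exponents}

\begin{theorem}\label{thm:tuple}
Let $N\geq2$, and let $U$ be a non-empty closed upper set of Hermitian
$N\times N$ matrices which is bounded below. There is a Hermitian functional
$\kappa$ on $\cF$, with $\|\kappa\|_r<\infty$ for some $r>0$, such that
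$\kappa+C$ is admissible if and only if $C\in U$.
\end{theorem}

\begin{proof}
After a translation we may assume that $C\geq I$ for all $C\in U$. Choose
$c_0$ with $c_0I\in U$, and put $r_0=(4Nc_0)^{-1/2}$ and
$r_k=r_0(1+2^{-k})/2$. Let $(D_k)_{k\geq1}$ be a dense sequence in the
complement of $U$. For $R\geq N$ put
\[
U(R)=U\cup\{C\geq I\mid\Tr C\geq R\}.
\]
Every element of $U(R)$ dominates an element of the compact set
$Z(R)=\{C\in U(R)\mid\Tr C\leq R\}$. Indeed, if $\Tr C>R$, the segment from $I$
to $C$ contains a matrix of trace $R$.

We construct Hermitian functionals $\kappa_k$ of finite type, vanishing in
degrees $0$ and $1$, together with numbers $R_k$ and polynomials $G_k$, such
that:

(a) $\kappa_k+C$ is tame for all $C$ in a neighbourhood of $U(R_k)$;

(b) $\|\kappa_k-\kappa_{k-1}\|_{r_k}\leq2^{-k-2}$ for $k\geq1$;

(c) $K_{\kappa_k+D_i}[G_i]<-1$ for $1\leq i\leq k$.

\noindent
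Start with $\kappa_0=0$ and $R_0=N$, for which (a) holds by
Lemma \ref{lem:monotone}. Suppose that step $k-1$ is complete, and put
$C_0=D_k$. If $\kappa_{k-1}+C_0$ is not admissible, take
$\kappa_k=\kappa_{k-1}$ and $R_k=R_{k-1}$, and get $G_k$ from
Lemma \ref{lem:gram}.

Otherwise choose $R_k>\max(R_{k-1},\Tr C_0)$. Since $U$ is an upper set and
$C_0\notin U$, no element of $U(R_k)$ is dominated by $C_0$. By (a), each
$C\in Z(R_k)$ therefore has a $\delta_C>0$ such that
$\kappa_{k-1}+C-2\delta_CI$ is tame and $C-2\delta_CI\not\leq C_0$. By
compactness, finitely many of the matrices $C-\delta_CI$, say $C_1,\dots,C_m$,
have the property that the open upper set
\[
O=\{C\mid C-C_j\text{ is positive definite for some }j\geq1\}
\]
contains $Z(R_k)$. It then contains $U(R_k)$. Let $\delta$ be the least of the
corresponding numbers $\delta_C$. The assumptions of
Notation \ref{not:setting} now hold for $\kappa_{k-1}$.

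By (b) we have $\|\kappa_{k-1}\|_{r_{k-1}}\leq1/4$. Since $C_0\not\geq c_0I$,
there is $y$ with $|y|_\infty=1$ and $C_0[y]<c_0I[y]\leq Nc_0$, so that
$r_{k-1}^2C_0[y]\leq1/4$. Apply Proposition \ref{prop:step} with $r=r_{k-1}$
and $r'=r_k$, and put $\kappa_k=\kappa_{k-1}+\varepsilon\lambda$ with
$\varepsilon$ as in its part $2^o$. For small $\varepsilon$, condition (b)
holds and the inequalities (c) with $i<k$ persist. Lemma \ref{lem:gram}
provides $G_k$. By part $1^o$ and Lemma \ref{lem:monotone}, $\kappa_k+C$ is
tame for all $C\in O$, which gives (a).

By (b), the $\kappa_k$ converge pointwise to a functional $\kappa$ with
$\|\kappa\|_{r_0/2}\leq1/4$. Each value of $K_{\kappa+C}$ is a polynomial in
finitely many values of $\kappa$. So (a) shows that $\kappa+C$ is admissible
for $C\in U$, and (c) shows that no $\kappa+D_i$ is admissible. Let
$C\notin U$. The matrices outside $U$ which exceed $C$ by a positive definite
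matrix form a non-empty open set, so $C\leq D_i$ for some $i$. By
Lemma \ref{lem:monotone}, $\kappa+C$ is not admissible.
\end{proof}

\begin{theorem}\label{thm:brownian}
Let $\cB=M_d(\bC)$ with $d\geq2$. A set of linear maps on $\cB$ equals
$\cD(\nu)$ for some $\nu\in\Sigma(\cB)$ if and only if it is a closed upper set
of Hermitian maps which is bounded below and contains $0$. In that case $\nu$
can be chosen in $\Sigma^0(\cB)$.
\end{theorem}

\begin{proof}
Let $\nu\in\Sigma(\cB)$; clearly $0\in\cD(\nu)$. If $\alpha\in\cD(\nu)$, the
variance $R_\nu^{[2]}+\alpha$ of $\nu\boxplus\gamma_\alpha$ is completely
positive. So $\cD(\nu)$ consists of Hermitian maps and is bounded below. It is
closed because the moments of $\nu\boxplus\gamma_\alpha$ depend continuously on
$\alpha$. It is an upper set by Section \ref{ss:matrix} and
Lemma \ref{lem:monotone}.

Conversely, given a set with these properties, apply Theorem \ref{thm:tuple}
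to its image under $\alpha\mapsto C_\alpha$. The resulting $\kappa$ is
admissible, since the set contains $0$. By Section \ref{ss:matrix},
$\nu=\id\otimes\varphi_\kappa$ lies in $\Sigma^0(\cB)$, and $\cD(\nu)$ is the
given set.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cB=M_d(\bC)$ with $d\geq2$, and let $E$ be a set of linear maps on $\cB$.
The following are equivalent.

$1^o$ $E=\cE(\mu)$ for a standard $\mu\in\Sigma(\cB)$.

$2^o$ $E=\cE(\mu)$ for a standard $\mu\in\Sigma^0(\cB)$.

$3^o$ $E=\{0\}\cup U$ for a closed upper set $U\subseteq\cCP(\cB)$ with
$\id\in U$.
\end{theorem}

\begin{proof}
The implication $2^o\Rightarrow1^o$ is trivial. If $1^o$ holds, write
$\mu=\Phi[\nu]$ as in Proposition \ref{prop:reduction}. By that proposition and
Theorem \ref{thm:brownian}, $3^o$ holds with
$U=\cCP(\cB)\cap(\id+\cD(\nu))$.

If $3^o$ holds, then $U-\id$ satisfies the conditions of
Theorem \ref{thm:brownian}. So $U-\id=\cD(\nu)$ for some
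$\nu\in\Sigma^0(\cB)$. The distribution $\mu=\Phi[\nu]$ is standard, and lies
in $\Sigma^0(\cB)$ by Theorem \ref{thm:quoted}.
Proposition \ref{prop:reduction} gives $\cE(\mu)=E$.
\end{proof}

\begin{remark}
Theorem \ref{thm:quoted} shows that $\bB_\alpha(\Phi[\nu])$ is positive exactly
when $\alpha\in\cD(\nu)$. So Theorem \ref{thm:brownian} also classifies the
sets $\{\alpha\mid\bB_\alpha(\mu)\in\Sigma(\cB)\}$ for standard $\mu$. For
$\cB=\bC$ this set is the half-line whose endpoint is minus the divisibility
indicator of $\mu$. For matrix algebras it cannot in general be described by a
single map.
\end{remark}

\section{Examples}

Throughout this section $\cB=M_d(\bC)$ with $d\geq2$, and $p\in\cB$ is a
projection different from $0$ and $1$.

\begin{example}
The set $U=\{\eta\in\cCP(\cB)\mid\|\eta(1)\|\geq1\}$ satisfies condition $3^o$
of Theorem \ref{thm:main}. For a corresponding $\mu$, the maps $b\mapsto pbp$
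and $b\mapsto(1-p)b(1-p)$ are exponents, but their average is not. No non-zero
exponent is dominated by both of them. So the set of non-zero exponents of
$\mu$ is not convex and has no least element.
\end{example}

\begin{example}
Let $Z$ be any closed set of unital completely positive maps on $\cB$ which
contains $\id$. As $Z$ is compact, $U=Z+\cCP(\cB)$ is closed. A completely
positive map which vanishes at $1$ is zero, so the unital elements of $U$ are
those of $Z$. Hence there is a standard $\mu\in\Sigma^0(\cB)$ whose unital
exponents are exactly the elements of $Z$. For instance, $Z$ can be a Cantor
set of automorphisms.
\end{example}

\begin{example}
Let $N\geq2$. Let $S$ be a non-empty compact set of positive semidefinite
$N\times N$ matrices such that $0\leq D'\leq D\in S$ implies $D'\in S$. Apply
Theorem \ref{thm:tuple} to $U=\{C\mid C\geq-D\text{ for some }D\in S\}$. We
obtain a bounded selfadjoint $N$-tuple, with respect to a state which need not
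be tracial, that has the following property. Its distribution is the free
convolution of a positive distribution with a semicircular family of
covariance $D\geq0$ if and only if $D\in S$. In particular, a tuple need not
have a largest semicircular component.
\end{example}

\begin{example}\label{ex:variance}
Let $\sigma(b)=pbp$ and $\mu=\Ber_\sigma$. The free cumulants of $\mu$ take
values in $p\cB p$. So $\eta(b)=(1-p)b(1-p)$ annihilates them, and is a
non-zero exponent of $\mu$. However,
$\mu^{\boxplus(\eta+\id/2)}=\mu^{\boxplus(\id/2)}$ is not positive: the
computation in \eqref{eq:four}, with $a_1=c_1=1$, gives the value $-p/4$. Thus
the implication $1^o\Rightarrow3^o$ of Theorem \ref{thm:main} fails if the word
``standard'' is deleted. We leave open the description of the additional sets
which then arise.
\end{example}

\end{document}
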